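# A One-Lemma Proof of Completeness for Ranking Function Synthesis on Linear Lasso Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

Leike's method turns a linear lasso program and a ranking function template into an existential constraint. His main theorem says that the method is sound and complete: a solution proves termination, and a solution exists whenever the template can be instantiated with a prescribed number of affine-linear supporting invariants.

We prove this theorem from the axioms of an ordered field. Its difficulty lies in Motzkin's Transposition Theorem, which we obtain from one short induction on dimension. The induction treats strict and non-strict inequalities together by always removing a non-strict inequality first. It needs no duality, Farkas' Lemma, topological closure, homogenization or Fourier–Motzkin elimination.

As a supplement, we correct and reprove Leike's theorem on fixing Motzkin coefficients to 0 or 1.

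## 1 Introduction

A common way to verify that a loop terminates is to exhibit a ranking function together with invariants that support it. Consider the following program.

```
assume(y > 0);
while (q ≥ 0):
    q := q − y − 1;
    y := 2y;
```

Given the invariant $y>0$, the variable $q$ falls by more than $1$ in each step. Indeed, a step violating this would satisfy

$$y>0,\qquad q-y-1-q'\ge 0,\qquad q'-q+1\ge 0,$$

and the three left-hand sides add up to zero.

The method of Leike [9] searches simultaneously for a ranking function, invariants and such sums. It is complete because a suitable sum exists for *every* unsolvable system of strict and non-strict linear inequalities. This is Motzkin's Theorem [11]. Completeness in turn implies Motzkin's Theorem (Remark 4.4), so a simpler proof has to simplify this step.

Our contributions are the following.

- We prove Motzkin's Theorem by a single induction (Lemma 2.3).
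- We deduce soundness and completeness [9, Theorems 5.3 and 5.4] over any ordered field. This covers all linear templates, disjunctive stems and loops, and both strict and non-strict invariants.
- We show that [9, Theorem 6.15] fails for disjunctive loops and prove a corrected version.

No cited result is used in any proof.

### 1.1 Related Work

Podelski and Rybalchenko [12] synthesize affine-linear ranking functions with Farkas' Lemma, and Colón et al. [4] do the same for invariants. Bradley et al. [3] and Heizmann et al. [7] combine the two tasks. The templates and constraints below are those of Leike [9]; see also Leike and Heizmann [10].

The proof in [9] quotes the strong duality theorem of linear programming and derives two forms of Farkas' Lemma. It then determines the closure of a partly open polyhedron, and it proves Motzkin's Theorem separately in a classical and a non-classical case. Lemma 2.3 replaces this whole chain, including the quoted theorem. Bottesch et al. [2] take another route, through a verified simplex algorithm.

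The simplest earlier routes known to us are the next two.

Kuhn [8] treats mixed systems by Fourier–Motzkin elimination. One sorts the inequalities by the sign of a coefficient, combines all pairs of opposite sign and tracks which results are strict. One then proves that solutions of the new system lift, where the bounds may be strict, non-strict or absent. We borrow his notion of a legal linear combination for Definition 2.2, but we build no new system and lift no solutions.

Bartl [1] has a very short inductive proof of Farkas' Lemma, formalized by Dvorak and Kolmogorov [6]. It is the closest precursor of our proof. We take from it the pattern of restricting to the boundary of one inequality and reading off the sign of its multiplier at a point that violates it. The use of minimal unsolvable systems to prove Farkas' Lemma appears in Conforti et al. [5].

Bartl's induction covers homogeneous systems with exactly one strict inequality. Reaching Motzkin's Theorem from there takes a second stage, which encodes constant terms and strictness by extra variables and translates the multipliers back. Our observation is that the rule *non-strict first* lets the induction run on the final statement itself. The intermediate theorem and the second stage then disappear, and arbitrarily many strict inequalities cost one sentence. We have not found this rule in the literature, and it is the only ingredient of the main proof that we claim as new.

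### 1.2 Structure

Section 2 proves Motzkin's Theorem. Section 3 recalls programs and templates. Section 4 builds the constraints and finishes the proof of the main theorem. Section 5 is the supplement on fixing coefficients, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Linear Arithmetic

Let $\mathbb K$ be an ordered field. This includes the cases considered in [9], namely $\mathbb Q$ and the real closed fields.

A *system* is a finite conjunction of inequalities $g_k\rhd_k 0$, where $g_k:\mathbb K^r\to\mathbb K$ is affine and $\rhd_k$ is $>$ (*strict*) or $\ge$ (*non-strict*). An equation stands for two non-strict inequalities. We read the negation of $g\ge0$ as $-g>0$, and the negation of $g>0$ as $-g\ge0$.

### 2.2 Motzkin's Transposition Theorem

**Theorem 2.1 (Motzkin).** *The system $Az\le b\land Bz<d$ has no solution in $\mathbb K^r$ if and only if*

$$\exists\lambda,\mu\ge0.\quad \lambda^TA+\mu^TB=0\ \land\ \lambda^Tb+\mu^Td\le0\ \land\ (\lambda^Tb<0\lor\mu\ne0).\tag{M}$$

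We first express (M) without matrices.

**Definition 2.2 (Positive combination).** A *positive combination* of a system $S=\bigwedge_k g_k\rhd_k0$ is a function

$$F=\kappa+\sum_k\lambda_kg_k,\qquad \kappa,\lambda_k\ge0,$$

in which $\kappa$ or the coefficient of some strict inequality is non-zero. If $F$ is the zero function, we call the coefficients a *certificate* for $S$.

A positive combination of $S$ is positive at every solution of $S$. So a system with a certificate has no solution. The following lemma gives the converse.

**Lemma 2.3.** *Let $X\subseteq\mathbb K^r$ be a non-empty affine subspace. If a system $S$ has no solution in $X$, then some positive combination of $S$ vanishes on $X$.*

*Proof.* We use induction on $\dim X$. After discarding inequalities, we may assume that $S$ is minimal among its subsystems with no solution in $X$. It is non-empty because $X$ is. Choose an inequality $g\rhd0$ of $S$, **non-strict if possible**. Let $R$ be the rest of $S$, and let $p\in X$ solve $R$. Then $p$ violates $g\rhd0$.

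If $g$ is constant on $X$, as it is when $\dim X=0$, take $g-g(p)$. This is a positive combination because $g(p)\le0$, with $g(p)<0$ unless $\rhd$ is strict.

Otherwise $H=\{z\in X\mid g(z)=0\}$ is a hyperplane of $X$, and no $z\in H$ solves $R$. For if $\rhd$ is non-strict, such a $z$ would solve $S$. If $\rhd$ is strict, then all of $S$ is strict, and a small step from $z$ into the side $g>0$ would solve $S$.

By induction, some positive combination $F$ of $R$ vanishes on $H$. Hence $F+\mu g=0$ on $X$ for some $\mu\in\mathbb K$. Since $F(p)>0\ge g(p)$, we have $\mu>0$. So $F+\mu g$ is a positive combination of $S$. ∎

The two facts about $H$ used here hold in every ordered field. To check them, choose a direction $v$ of $X$ with $g(z+tv)=g(z)+t$, and for affine $h$ write $h(z+tv)=h(z)+th_v$.

- The small step is $z+\varepsilon v$, where $\varepsilon$ is the least of $1$ and the numbers $h(z)/(1+|h_v|)$ for the inequalities $h>0$ of $R$.
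- For $z\in X$ we have $z-g(z)v\in H$. Thus $F(z)-F_v\,g(z)=0$, and $\mu=-F_v$.

*Proof of Theorem 2.1.* By Lemma 2.3 with $X=\mathbb K^r$ and the observation before it, the system is unsolvable exactly if it has a certificate. The function

$$\kappa+\lambda^T(b-Az)+\mu^T(d-Bz)$$

is zero exactly if $\lambda^TA+\mu^TB=0$ and $\kappa=-\lambda^Tb-\mu^Td$. For this $\kappa$, the conditions $\kappa\ge0$ and $(\kappa>0\lor\mu\ne0)$ are the last two conjuncts of (M). ∎

**Example 2.4.** The order of removal matters. Let $S$ be $z>0\land-z\ge0$, so that $H=\{0\}$ for either choice of $g$. Removing the strict inequality leaves a system that is solvable on $H$, and the induction is stuck. Removing the non-strict one gives $F=z$ and $\mu=1$.

## 3 Lasso Programs and Ranking Function Templates

The notions in this section are those of [9].

**Definition 3.1 (Linear lasso program).** A *lasso program* $\mathbf P$ consists of a set $\mathrm{STEM}\subseteq\mathbb K^n$ and a relation $\mathrm{LOOP}\subseteq\mathbb K^n\times\mathbb K^n$. An *execution* is a sequence of states that starts in $\mathrm{STEM}$ and whose consecutive pairs lie in $\mathrm{LOOP}$. The program *terminates* if all its executions are finite.

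It is *linear* if stem and loop are boolean combinations of affine inequalities. Passing to disjunctive normal form, we then write

$$\mathrm{STEM}=\bigvee_{u\in N}\mathrm{STEM}_u,\qquad \mathrm{LOOP}=\bigvee_{m\in M}\mathrm{LOOP}_m$$

with finitely many systems $\mathrm{STEM}_u(x)$ and $\mathrm{LOOP}_m(x,x')$.

**Definition 3.2 (Linear ranking function template).** Take finitely many *symbols*, namely unknown affine functions $f$ and unknown numbers $\delta$. Consider a formula

$$\mathrm T(x,x')=\bigwedge_{i\in I}\bigvee_{j\in J_i}\mathrm T_{ij}(x,x')$$

whose atoms have the form

$$\sum_f\big(\alpha_ff(x)+\beta_ff(x')\big)+\sum_\delta\gamma_\delta\,\delta\ \rhd\ 0$$

with given constants $\alpha_f,\beta_f,\gamma_\delta$, not all zero. It is a *linear ranking function template* if every lasso program whose loop implies $\mathrm T$ for some values of the symbols terminates.

An example over $\mathbb Q$ or $\mathbb R$ is the *affine template* $\delta>0\land f(x)>0\land f(x')<f(x)-\delta$.

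**Definition 3.3 (Termination argument).** Let $L$ be a finite set. For $\ell\in L$ let $\psi_\ell(x)$ be the inequality $s_\ell^Tx+t_\ell\rhd_\ell0$, with $\rhd_\ell$ given and $s_\ell,t_\ell$ unknown. A *termination argument* with invariants indexed by $L$ assigns values to the symbols of $\mathrm T$ and to all $s_\ell,t_\ell$ so that, for all $x,x'$,

$$\mathrm{STEM}(x)\to\psi_\ell(x)\qquad(\ell\in L),\tag{II0}$$

$$\psi_\ell(x)\land\mathrm{LOOP}(x,x')\to\psi_\ell(x')\qquad(\ell\in L),\tag{IC0}$$

$$\mathrm{LOOP}(x,x')\land\bigwedge_{\ell\in L}\psi_\ell(x)\to\mathrm T(x,x').\tag{TI0}$$

## 4 Building the Constraints

### 4.1 The Constraints

Fix $\mathbf P$, $\mathrm T$ and $L$, and put $L'=L\times I\times M$. For each $(\ell,i,m)\in L'$ take a copy $\psi_{(\ell,i,m)}$ of $\psi_\ell$ with fresh unknowns. Consider the systems

$$\mathrm{STEM}_u(x)\land\neg\psi_k(x)\qquad(k\in L',\ u\in N),\tag{II}$$

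$$\psi_k(x)\land\mathrm{LOOP}_m(x,x')\land\neg\psi_k(x')\qquad(k\in L',\ m\in M),\tag{IC}$$

$$\mathrm{LOOP}_m(x,x')\land\bigwedge_{\ell\in L}\psi_{(\ell,i,m)}(x)\land\bigwedge_{j\in J_i}\neg\mathrm T_{ij}(x,x')\qquad(i\in I,\ m\in M).\tag{TI}$$

The *constraint* $\mathcal C$ is the conjunction of the formulae (M) for all these systems. It is an existential formula in the template's symbols and the invariants' coefficients. It says that each of the systems has a certificate.

**Remark 4.1.** This is the constraint prescribed in [9, Section 5.2], where the three families are called (II4), (IC4) and (TI4). The expansions printed there contain slips. The sign of $t_\ell$ should be reversed in (II5) and (IC5). In (TI5), the sign of $s_{\ell,i,m}$ should be reversed, and $J_i^\ge$ and $J_i^>$ should be exchanged. Without the exchange, $f=0$ and $\delta=0$ would satisfy (TI5) for the affine template and any loop.

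### 4.2 Soundness and Completeness

**Theorem 4.2 (Soundness).** *Every solution of $\mathcal C$ is a termination argument with invariants indexed by $L'$. If $\mathcal C$ is satisfiable, then $\mathbf P$ terminates.*

*Proof.* Fix a solution. Each of the systems (II), (IC) and (TI) has a certificate and is therefore unsolvable. For (II) and (IC), this says that every $\psi_k$ satisfies (II0) and (IC0). Let $(x,x')$ satisfy some $\mathrm{LOOP}_m$ and all $\psi_k(x)$. If it violated the $i$-th conjunct of $\mathrm T$, it would solve (TI) for $(i,m)$. Hence (TI0) holds.

By Definition 3.2, the program with the same stem and the loop $\mathrm{LOOP}(x,x')\land\bigwedge_k\psi_k(x)$ terminates. By (II0) and (IC0), all $\psi_k$ hold along every execution of $\mathbf P$. So every execution of $\mathbf P$ is an execution of that program and is finite. ∎

**Theorem 4.3 (Completeness).** *If there is a termination argument with invariants indexed by $L$, then $\mathcal C$ has a solution with the same values for the symbols of $\mathrm T$.*

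*Proof.* Give each copy $\psi_{(\ell,i,m)}$ the coefficients of $\psi_\ell$. A solution of a system (II), (IC) or (TI) would violate (II0), (IC0) or (TI0), respectively. So all these systems are unsolvable, and each satisfies (M) by Theorem 2.1. ∎

This completes the proof of the main theorem.

**Remark 4.4.** Theorem 4.3 implies the hard direction of Theorem 2.1. Take an unsolvable system $S$ as the loop, with $L=\emptyset$ and the template $\delta>0\land-\delta>0$. Completeness gives a value of $\delta$ and certificates for both $S\land-\delta\ge0$ and $S\land\delta\ge0$. One of the constants $\pm\delta$ is non-negative. Absorbing its multiple into $\kappa$ gives a certificate for $S$.

## 5 Non-linearity in the Constraints

Leike removes products of unknowns from $\mathcal C$ by fixing some certificate coefficients. The rescalings he uses are easy to follow in terms of Definition 2.2, which also shows their limit.

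Join two symbols of $\mathrm T$ if they occur in a common atom. Every atom then belongs to one connected *component*. Color some occurrences of atoms red and some others blue. Following [9, Definition 6.5], the coloring is *suitable* if the following hold.

- Each conjunct has exactly one red atom.
- Each component has at most one blue atom.
- The components can be ordered so that, in every conjunct, the component of the red atom strictly precedes those of the blue atoms.

**Theorem 5.1 (Fixing coefficients).** *Fix a suitable coloring and $m_0\in M$. If $\mathcal C$ is satisfiable, then it has a solution with certificates of the following kind.*

1. *In (TI), red atoms have coefficient $0$ or $1$. For $m=m_0$, so do blue atoms.*
2. *In (TI), non-strict invariants have coefficient $1$, and strict invariants have coefficient $0$ or $1$.*
3. *In (II) and (IC), the negated invariant has coefficient $0$ or $1$.*

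*Proof.* We may multiply the symbols of a component by any $c>0$ if we divide the coefficients of its atoms by $c$. Let $w_{im}$ be the current coefficient of the red atom in the system (TI) for $(i,m)$, or $1$ if that coefficient is zero.

Go through the components in order. If a component has a blue atom in conjunct $i$ whose coefficient for $(i,m_0)$ is non-zero, rescale the component so that this coefficient equals $w_{im_0}$. The red atom lies in an earlier component, so neither number changes afterwards. Finally divide each (TI) certificate by its $w_{im}$. This gives 1.

Each $\psi_k$ occurs in exactly one system (TI), say with coefficient $\xi$. Unless $\psi_k$ is strict and $\xi=0$, multiply $s_k$ and $t_k$ by $\xi$ and replace the coefficient by $1$. This gives 2.

The new $\psi_k$ is either equivalent to the old one or is $0\ge0$. So its systems (II) and (IC) are still unsolvable and have certificates by Lemma 2.3. Divide each certificate by the coefficient of the negated invariant, if that is non-zero. This gives 3. ∎

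For $\#M=1$ this is [9, Theorem 6.15]. That theorem fixes the blue coefficients for all $m\in M$ at once, which is not possible in general.

**Example 5.2.** Let $\mathbb K$ be $\mathbb Q$ or $\mathbb R$. Take the stem *true*, $L=\emptyset$, and

$$\mathrm{LOOP}_m\equiv q\ge0\land q'=q+my\land y'=y-1\qquad(m=1,2).$$

Use the 2-phase template of [9]:

$$\begin{aligned}&\delta_1>0\ \land\ \delta_2>0\ \land\ \big(f_1(x)>0\lor f_2(x)>0\big)\ \land\ f_1(x')<f_1(x)-\delta_1\\&\land\ \big(f_2(x')<f_2(x)-\delta_2\lor f_1(x)>0\big).\end{aligned}$$

Color $f_2(x')<f_2(x)-\delta_2$ blue. Color both occurrences of $f_1(x)>0$ and all one-atom conjuncts red. This coloring is suitable. The values $f_1=y+1$, $f_2=q+1$ and $\delta_1=\delta_2=\frac12$ form a termination argument, so $\mathcal C$ is satisfiable.

Now take any solution of $\mathcal C$ and write $f_k=a_kq+b_ky+c_k$. The template holds on the loop by Theorem 4.2. On $\mathrm{LOOP}_m$ the variable $y$ is arbitrary, and

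$$f_k(x)-f_k(x')=b_k-ma_ky.$$

The decrease of $f_1$ forces $a_1=0$ and $b_1>0$. Moreover $a_2\ne0$. Otherwise the last conjunct would give $b_2>0$, and $f_1$ and $f_2$ would both be negative for very negative $y$.

Let $\zeta_m$ and $\zeta_m'$ be the blue and red coefficients for the last conjunct and $\mathrm{LOOP}_m$. They are not both zero, since $\mathrm{LOOP}_m$ is solvable. Evaluating the certificate on $\mathrm{LOOP}_m$ gives

$$\zeta_m(b_2-ma_2y-\delta_2)+\zeta_m'(b_1y+c_1)\ge0\quad\text{for all }y.$$

Hence $m\zeta_ma_2=\zeta_m'b_1$, and both coefficients are non-zero. If they were $1$ for both $m=1$ and $m=2$, we would get $a_2=b_1=2a_2$, a contradiction.

## 6 Conclusion

Soundness and completeness of template-based synthesis for linear lasso programs follow from one lemma about affine functions on an affine subspace. Its proof is a single induction, which copes with strict inequalities by leaving them until no others remain. Only the ordered field axioms enter, so the rationals and all real closed fields are covered by the same argument.
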